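\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\arraystretch}{1.35}

\begin{document}
\title[Higher dimensional Borcea-Voisin quotients]{Crepant resolutions of higher dimensional Borcea-Voisin quotients: a short proof and a correction}
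\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Burek asserts that the quotient $(S_d\times E_d^{n-1})/\ZZ_d^{n-1}$ of a product of a $K3$ surface and elliptic curves has a Calabi-Yau resolution for $d=2,3,4,6$. We show that this is false when $d=6$, $n\geq 3$ and the square of the automorphism of $S_6$ has an isolated fixed point.

In every other case we give a short proof. The resolution is projective, and it is read off from one triangulation of one simplex.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide which higher dimensional Borcea-Voisin quotients have a crepant resolution, and we construct the resolutions by an elementary method.

C.~Borcea (\cite{Bo}) and C.~Voisin (\cite{V}) obtained Calabi-Yau threefolds by dividing the product of a $K3$ surface and an elliptic curve by an involution. A.~Cattaneo and A.~Garbagnati (\cite{CG}) did the same with automorphisms of order $3$, $4$ and $6$. From dimension four on, a Gorenstein quotient singularity need not have a crepant resolution, and J.~Dillies (\cite{Di}) met this obstacle for products of two $K3$ surfaces. Products of any number of elliptic curves were treated by S.~Cynk and K.~Hulek (\cite{CH}) for the orders $2$, $3$, $4$, and by D.~Burek (\cite{Bu1}) for the order $6$.

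In \cite{Bu2} Burek combined these constructions. Let $d\in\{2,3,4,6\}$. Let $S_d$ be a $K3$ surface with a purely non-symplectic automorphism $\gamma_d$ of order $d$; such a surface is projective (\cite{N}). Let $E_d$ be an elliptic curve with an automorphism $\alpha_d$ of order $d$ which is not a translation. As in \cite{Bu2}, the generators $\gamma_d$ and $\alpha_d$ are chosen so that they multiply the canonical forms by the same primitive $d$-th root of unity. Thus the group $\mu_d$ of $d$-th roots of unity acts on both varieties, with $\xi^*\omega=\xi\omega$, and
$$G_{d,n}:=\{(\xi_1,\ldots,\xi_n)\in\mu_d^n\colon \xi_1\cdots\xi_n=1\}\simeq\ZZ_d^{n-1}$$
acts on $S_d\times E_d^{n-1}$ preserving the canonical form. The main theorem of \cite{Bu2} (Thm.~2.8 there) states that the quotient always has a crepant resolution, which is a Calabi-Yau manifold. This cannot be proved as stated, because it has counterexamples. We prove every case of it which is true and disprove the others. The case $n=1$ is trivial.

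\begin{Main}
Let $n\geq2$. If $d=6$, $n\geq 3$ and $\gamma_6^2$ has an isolated fixed point, then the quotient $(S_d\times E_d^{n-1})/G_{d,n}$ has no crepant resolution, projective or not. In all other cases it has a projective crepant resolution $Y_{d,n}$, and $Y_{d,n}$ is a Calabi-Yau manifold of dimension $n+1$.
\end{Main}

Here a \textit{crepant resolution} is a proper bimeromorphic morphism from a complex manifold, on which the canonical form extends without zeros or poles. A \textit{Calabi-Yau manifold} is a projective manifold $Y$ with trivial canonical bundle and $H^i(Y,\OO_Y)=0$ for $0<i<\dim Y$.

The proofs in \cite{CH,Bu1,Bu2} add one factor at a time. For each $d$ they list the admissible linearisations of an automorphism, resolve each resulting singularity in affine charts, and check in every chart that the new automorphism is again admissible. We need neither the charts nor the intermediate automorphisms. All the local models of the quotient are faces of a single lattice simplex. Repeating a factor replaces this simplex by a chimney over it, which is easy to triangulate. The only triangulations left to compute are those for three groups, of orders $3$, $6$ and $8$.

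The tools are known. Chimneys were triangulated by D.~Dais, C.~Haase and G.~Ziegler (\cite{DHaZ}, see also \cite{HPPS}), and were applied to the closely related lecture hall simplices in \cite{HOT}. We glue the local resolutions by means of the monomial valuations of Y.~Ito and M.~Reid (\cite{IR}); see \cite{KS} for a general study of such gluing. Our obstruction is an instance of the Hilbert basis criterion (\cite{DHeZ}; for resolutions not assumed toric, compare \cite{Y}). We include proofs of these ingredients in the form we need.

Section 2 contains the general tools. In section 3 we prove the two halves of the Main Theorem (Thm.~\ref{exist} and Thm.~\ref{nonexist}) and give examples.

\section{Crepant resolutions of an abelian quotient}

\subsection{Resolving functions}

Let $\Gamma\subset\SL_m(\CC)$ be a finite diagonal group. Then $\CC^m/\Gamma$ is the toric variety of the orthant $\RR^m_{\geq0}$ with respect to the lattice
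$$N_\Gamma:=\{v\in\RR^m\colon \diag(e^{2\pi iv_1},\ldots,e^{2\pi iv_m})\in\Gamma\}.$$
The dual lattice consists of the exponents $a$ of the invariant Laurent monomials $z^a$. Let $\Delta$ be the simplex spanned by the unit vectors $e_1,\ldots,e_m$. A cone is \textit{basic} if it is spanned by a basis of $N_\Gamma$ contained in $\Delta$. A subdivision of the orthant into basic cones defines a crepant resolution of $\CC^m/\Gamma$ (\cite{DHeZ}).

\begin{Def}
A \textit{resolving function} for $\Gamma$ is a concave piecewise linear function $h\colon\RR^m_{\geq 0}\to\RR$, rational at lattice points, whose maximal domains of linearity are basic cones. Subtracting a linear function, we always assume that $h(e_k)=0$ for all $k$.
\end{Def}

\begin{Rem}\label{toric}
1) Suppose that $h$ is integral on $\Delta\cap N_\Gamma$. Let $I_h$ be the ideal on $\CC^m/\Gamma$ generated by the invariant monomials $z^a$ such that $\langle a,v\rangle\geq h(v)$ for all $v\in\Delta\cap N_\Gamma$. On each of its basic cones $h$ equals $\langle a,\cdot\rangle$ for some $a$ in the dual lattice, and $z^a\in I_h$ by concavity. Hence $h=\min_{z^a\in I_h}\langle a,\cdot\rangle$. The fan of the normalized blow-up of a monomial ideal is given by the domains of linearity of this minimum (\cite[Ch.~I, \S2]{KKMS}). So the normalized blow-up of $I_h$ is a crepant resolution.

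2) For a set $T$ of coordinates let $\Gamma_T\subset\SL(\CC^T)$ be the subgroup of $\Gamma$ acting trivially on all other coordinates. Its lattice is $N_\Gamma\cap\RR^T$, so $h$ restricts to a resolving function for $\Gamma_T$. We may also add coordinates with trivial action, extending $h$ so that it does not depend on them.
\end{Rem}

\subsection{Repeating a factor}

We regard $\mu_r$ as a subgroup of $\GL_1(\CC)$ and put
$$\nu_r:=\{\diag(\xi^2,\xi^{-1})\colon\xi\in\mu_r\}\subset\GL_2(\CC).$$
Products of matrix groups are block diagonal. We write $H^\circ$ for the subgroup of matrices of determinant one in $H$. The next lemma is the chimney construction of \cite{DHaZ} in our setting.

\begin{Lem}\label{repeat}
Let $H\subset\GL_{m-1}(\CC)$ be a finite diagonal group. If $\Gamma=(H\times\mu_r)^\circ$ has a resolving function, then so has $\Gamma'=(H\times\mu_r\times\mu_r)^\circ$.
\end{Lem}

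\begin{proof}
The linear map
$$(x_1,\ldots,x_{m+1})\longmapsto (v,t):=\big((x_1,\ldots,x_{m-1},x_m+x_{m+1}),\;rx_{m+1}\big)$$
identifies $N_{\Gamma'}$ with $N_\Gamma\times\ZZ$. It takes the orthant to $\{(v,t)\colon v\in\RR^m_{\geq0},\ 0\leq t\leq rv_m\}$, and the simplex of $\Gamma'$ to the part of this set lying over $\Delta$.

Let $h$ be a resolving function for $\Gamma$ and let $\Sigma$ be its fan. The function $rv_m$ takes non-negative integer values on the ray generators of $\Sigma$. Therefore there are functions
$$0=\varphi_0\leq\varphi_1\leq\ldots\leq\varphi_s=rv_m,$$
linear on the cones of $\Sigma$, such that $\varphi_j-\varphi_{j-1}$ equals $1$ on one ray generator $w_j$ and $0$ on the others. Let $\tau\in\Sigma$ be spanned by a basis $u_1,\ldots,u_m$. Over $\tau$, the layer $\varphi_{j-1}\leq t\leq\varphi_j$ has empty interior unless $w_j\in\tau$. If $w_j\in\tau$, the layer is the cone spanned by
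$$\big(u_1,\varphi_{j-1}(u_1)\big),\ \ldots,\ \big(u_m,\varphi_{j-1}(u_m)\big),\ \big(w_j,\varphi_{j-1}(w_j)+1\big),$$
which is basic. Put
$$h'(v,t):=Ch(v)-\sum_{j=0}^s|t-\varphi_j(v)|.$$
Over each $\tau$ this function is concave, and its domains of linearity are the layers. For a large integer $C$ it is also strictly concave across the walls lying over the interior walls of $\Sigma$. Hence, up to a linear function, $h'$ is a resolving function for $\Gamma'$.
\end{proof}

\begin{Lem}\label{seeds}
The groups $\mu_2^\circ$, $(\nu_3\times\mu_3)^\circ$, $(\nu_4\times\mu_4\times\mu_2)^\circ$ and $(\mu_6\times\mu_3\times\mu_2)^\circ$ have resolving functions.
\end{Lem}

\begin{proof}
The first group is trivial. For the others, perform star subdivisions of the orthant at the following lattice points of $\Delta$, in the given order.
$$\begin{array}{c|c|l|l}
\Gamma&|\Gamma|&\text{points}&\text{cones after each step}\\ \hline
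(\nu_3\times\mu_3)^\circ&3&\frac13(1,1,1)&3\\
(\nu_4\times\mu_4\times\mu_2)^\circ&8&\frac14(2,1,1,0),\ \frac12(0,1,0,1),\ \frac12(0,0,1,1),\ \frac12(0,1,1,0)&3,\ 5,\ 7,\ 8\\
(\mu_6\times\mu_3\times\mu_2)^\circ&6&\frac16(1,2,3),\ \frac12(1,0,1),\ \frac13(2,1,0),\ \frac13(1,2,0)&3,\ 4,\ 5,\ 6
\end{array}$$
The normalized volume of $\Delta$ is $|\Gamma|$, and we have cut $\Delta$ into $|\Gamma|$ lattice simplices. So all the maximal cones are basic. Star subdivisions give projective morphisms (\cite[Prop.~11.1.6]{CLS}), so these cones are the domains of linearity of a rational concave function.
\end{proof}

\subsection{Globalisation}

Let a finite abelian group $G$ act faithfully on a projective manifold $X$, preserving a nowhere vanishing canonical form. At every $p\in X$ there are analytic coordinates $z_k$, centered at $p$, in which the stabilizer $G_p$ acts diagonally. For $g\in G_p$ write $g^*z_k=e^{2\pi iv_k}z_k$ with $0\leq v_k<1$, and put $v(g,p):=(v_k)_k$. The pair $(g,p)$ is \textit{junior} if $\sum v_k=1$. This property is constant on each component of $\Fix(g)$. The lattice points of $\Delta$ for the group $G_p$ are the vertices and the vectors $v(g,p)$ of the junior pairs.

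\begin{Pro}\label{glue}
Suppose that a rational number $c(g,p)$ is given for each junior pair, and that
\begin{enumerate}
\item for every $g$, the function $p\mapsto c(g,p)$ is locally constant and $G$-invariant,
\item for every $p$, the group $G_p$ has a resolving function $h_p$ with $h_p(v(g,p))=c(g,p)$ for all junior pairs $(g,p)$.
\end{enumerate}
Then $X/G$ has a projective crepant resolution.
\end{Pro}

\begin{proof}
The function $c$ takes finitely many values, so after scaling they are integers. For $g\in G$ define an ideal sheaf $J_g\subset\OO_X$ as follows. If $(g,p)$ is junior, the stalk at $p$ is generated by the monomials $z^a$ whose weight $\langle a,v(g,p)\rangle$ is at least $c(g,p)$. All other stalks are unit ideals.

This does not depend on the coordinates diagonalizing $g$. Indeed, if $g^*f=e^{2\pi ib}f$ with $0\leq b<1$, then each monomial in the Taylor series of $f$ has non-negative weight congruent to $b$ modulo $\ZZ$, hence weight at least $b$. So a change of such coordinates never lowers weights.

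At a junior pair the stalk is generated by finitely many monomials in the coordinates with $v_k>0$. These coordinates cut out $\Fix(g)$, and a power of each of them lies in the ideal. Hence the same monomials generate $J_g$ at all nearby points, on $\Fix(g)$ and off it. So $J_g$ is coherent, and by GAGA it is algebraic. By (1) it is $G$-invariant.

Let $\pi\colon X\to X/G$ be the quotient map and put $I:=\big(\pi_*\bigcap_{g}J_g\big)^G$. By (2), near $\pi(p)$ this is the ideal $I_{h_p}$. By Remark \ref{toric} the normalized blow-up of $I$ is a crepant resolution.
\end{proof}

In dimension three we recover a classical fact, which for our quotients is due to \cite{Bo,V,CG}.

\begin{Cor}\label{three}
If $\dim X=3$, then $X/G$ has a projective crepant resolution.
\end{Cor}

\begin{proof}
Put $c(g,p):=1-\|v(g,p)\|^2+\varepsilon_g$, where the $\varepsilon_g$ are small general rational numbers. Lift the junior points of the triangle $\Delta$ to these heights and its vertices to height $0$. Since $1-\|v\|^2$ is strictly concave, every lifted point is a vertex of the upper convex hull. Since the $\varepsilon_g$ are general, the faces of this hull are triangles. Their projections contain no lattice points besides their vertices, so they span basic cones by Pick's theorem. Thus the hull defines a resolving function $h_p$, and Prop.~\ref{glue} applies.
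\end{proof}

\section{Calabi-Yau manifolds of Borcea-Voisin type}

From now on $X=S_d\times E_d^{n-1}$, $G=G_{d,n}$ and $n\geq2$. The stabilizer of $p=(p_1,\ldots,p_n)$ in $\mu_d^n$ is the product of the stabilizers of the $p_i$. Its elements of determinant one on $T_pX$ form $G_p$.

\subsection{Local actions on $S_d$}\label{types}

Let a point of $S_d$ have stabilizer $\mu_r$. Since $\xi^*\omega=\xi\omega$, an element $\xi\in\mu_r$ acts in suitable coordinates as $\diag(\xi^a,\xi^b)$ with $a+b\equiv1\pmod r$. Up to the order of the coordinates this leaves three types:
\begin{itemize}
\item[(a)] $\diag(1,\xi)$,
\item[(b)] $\diag(\xi^4,\xi^3)$, with $r=6$,
\item[(c)] $\diag(\xi^2,\xi^{-1})$, with $r\in\{3,4,6\}$.
\end{itemize}
For $d=6$, taking $\xi$ of order three shows that the points of type (c) are exactly the isolated fixed points of $\gamma_6^2$.

\subsection{Construction of $Y_{d,n}$}

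\begin{Thm}\label{exist}
Assume that $d\neq6$, or that $n=2$, or that $\gamma_6^2$ has no isolated fixed point. Then $X/G$ has a projective crepant resolution $Y_{d,n}$, which is a Calabi-Yau manifold of dimension $n+1$.
\end{Thm}

\begin{proof}
For $n=2$ the resolution is given by Cor.~\ref{three}. In the remaining cases type (c) occurs only with $r=d\in\{3,4\}$. Define diagonal groups $K_d$ and $L_d$ by
$$\begin{array}{c|c|c|c|c}
d&2&3&4&6\\ \hline
K_d&\mu_2&\nu_3\times\mu_3&\nu_4\times\mu_4&\mu_6\times\mu_3\times\mu_2\\
L_d&\mu_2&\mu_3&\mu_4\times\mu_2&\mu_6\times\mu_3\times\mu_2
\end{array}$$
and put $\Gamma:=(K_d\times L_d^{n-1})^\circ$. Up to the order of the coordinates, $\Gamma$ arises from a group of Lemma \ref{seeds} by repeating factors $\mu_r$. By Lemma \ref{repeat} it has a resolving function $h$.

We now realize each $G_p$ on a face of the simplex of $\Gamma$. Let $\mu_r$ be the stabilizer of $p_i$. We define an embedding $\iota_{p_i}$ of $\mu_r$ into $K_d$ if $i=1$, and into $L_d$ if $i>1$. For $r=1$ there is no choice. For $r>1$:
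\begin{itemize}
\item at a point of $E_d$ or a point of type (a), take the identity map onto the factor $\mu_r$; as $K_4$ has no factor $\mu_2$, use $\{\diag(1,\pm1)\}\subset\nu_4$ in its place,
\item at a point of type (b), take $\xi\mapsto(\xi^4,\xi^3)\in\mu_3\times\mu_2$,
\item at a point of type (c), take $\xi\mapsto\diag(\xi^2,\xi^{-1})\in\nu_d$.
\end{itemize}
In each case the image consists of all elements of $K_d$ or $L_d$ which act trivially outside a certain set of coordinates. The action on these coordinates is the tangent representation at $p_i$ with its trivial summands removed. Taking the product and passing to determinant one, we get an isomorphism $\iota_p\colon G_p\to\Gamma_T$ for a set $T$ of coordinates, under which $T_pX$ is the sum of $\CC^T$ and a trivial representation.

For a junior pair put $c(g,p):=h(w)$, where $w\in N_\Gamma$ is the vector with entries in $[0,1)$ representing $\iota_p(g)$. Condition (2) of Prop.~\ref{glue} holds by Remark \ref{toric}. The embeddings depend only on the stabilizers and the types, so $c$ is $G$-invariant.

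To verify (1) it remains to see that $\iota_{p_i}(\xi)$ is locally constant as $p_i$ moves in $\Fix(\xi)$. This is clear for $\xi=1$, at isolated fixed points of $\xi$, and at points of type (a). The cases left are type (b) with $\xi$ of order $2$ or $3$, and type (c) with $d=4$ and $\xi=-1$. There the neighbouring fixed points are of type (a), with stabilizer generated by $\xi$, and the rules above give the same element. Hence Prop.~\ref{glue} yields a projective crepant resolution $Y_{d,n}$.

Finally, let $n\geq2$ be arbitrary. The canonical bundle of $Y_{d,n}$ is trivial by crepancy. Quotient singularities are rational, so $H^i(Y_{d,n},\OO)=H^i(X,\OO)^G$. By the K\"unneth formula $H^*(X,\OO)$ has the basis $\bigwedge_{j\in A}\overline{\omega}_j$, where $A\subset\{1,\ldots,n\}$ and $\omega_j$ is the canonical form of the $j$-th factor. The group acts on this vector by the character $\prod_{j\in A}\xi_j^{-1}$, which is trivial on $G$ only for $A=\emptyset$ and $A=\{1,\ldots,n\}$. Therefore $H^i(Y_{d,n},\OO)=0$ for $0<i<n+1$.
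\end{proof}

\begin{Rem}
The ideal which we blow up is invariant under $\mu_d^n$, so $\gamma_d\times\operatorname{id}$ lifts to $Y_{d,n}$. With $L_d$ in place of $K_d$, the same proof resolves the quotients $E_d^n/G_{d,n}$ of \cite{CH,Bu1} for all four values of $d$.
\end{Rem}

\subsection{The exceptional case}

\begin{Lem}\label{bad}
Let $\mu_6$ act with weights $(1,3,4,4,0,\ldots,0)$ on a ball $B\subset\CC^m$ centered at the origin. Then $B/\mu_6$ has no crepant resolution.
\end{Lem}

\begin{proof}
Suppose that $\rho\colon Y\to B/\mu_6$ is one. Over the set of free orbits the Jacobian of $\rho$ has no zeros, so $\rho$ is an isomorphism there. The equivariant map $s\mapsto(s,s^3,s^4,s^4,0,\ldots,0)$ descends to a holomorphic arc in $B/\mu_6$ with parameter $t=s^6$, and for $t\neq0$ its points are free orbits. Since $\rho$ is proper, the arc lifts to $Y$. The holomorphic function $z_1^6$ on $Y$ restricts to $t$ on the lifted arc. So it has non-zero differential at the point $t=0$, and near this point it vanishes to order one along a smooth hypersurface $D$.

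Put $v_k:=\frac16\ord_D(z_k^6)\geq0$, so that $v_1=\frac16$. The invariant functions $z_2/z_1^3$, $z_3/z_1^4$ and $z_4/z_1^4$ are meromorphic on $Y$, so they have integer orders along $D$. Hence $v_2\geq\frac12$ and $v_3,v_4\geq\frac23$, and the invariant function $z_1\cdots z_m$ satisfies
$$\ord_D(z_1\cdots z_m)\geq\tfrac16+\tfrac12+\tfrac23+\tfrac23=2.$$
Near a general point of $D=\{y=0\}$, each form $d\log(z_k^6)$ is a multiple of $dy/y$ plus a holomorphic form. The product of these forms thus has at most a simple pole along $D$. Consequently
$$dz_1\wedge\ldots\wedge dz_m=6^{-m}\,z_1\cdots z_m\;d\log(z_1^6)\wedge\ldots\wedge d\log(z_m^6)$$
vanishes along $D$, which contradicts crepancy.
\end{proof}

\begin{Thm}\label{nonexist}
If $d=6$, $n\geq3$ and $\gamma_6^2$ has an isolated fixed point, then $X/G$ has no crepant resolution.
\end{Thm}

\begin{proof}
Take a fixed point of $\alpha_6$ as the origin of $E_6$. Then $E_6$ is the curve $y^2=x^3+1$, and the points $\infty$, $(0,1)$, $(-1,0)$ have stabilizers $\mu_6$, $\mu_3$, $\mu_2$, respectively. Let $p_1\in S_6$ be a point of type (c), with stabilizer $\mu_r$. Take $p_2=(-1,0)$, and take $p_4,\ldots,p_n$ with trivial stabilizers. Put $\zeta=e^{2\pi i/6}$.
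\begin{itemize}
\item If $r=3$, take $p_3=\infty$. Then $G_p$ is generated by $(\zeta^2,\zeta^3,\zeta,1,\ldots,1)$, which acts on $T_pX$ as $\diag(\zeta^4,\zeta^4,\zeta^3,\zeta,1,\ldots,1)$.
\item If $r=6$, take $p_3=(0,1)$. Then $G_p$ is generated by $(\zeta^5,\zeta^3,\zeta^4,1,\ldots,1)$, which acts on $T_pX$ as $\diag(\zeta^4,\zeta,\zeta^3,\zeta^4,1,\ldots,1)$.
\end{itemize}
In both cases Lemma \ref{bad} applies to a neighbourhood of the image of $p$.
\end{proof}

Theorems \ref{exist} and \ref{nonexist} together prove the Main Theorem.

\begin{Rem}
The induction in \cite[Prop.~2.5]{Bu2} breaks down at points fixed only by the square of the generator. Its condition A6 admits the linearisation $(\zeta^2,\zeta^2,\zeta)$, which does appear on the resolution of $\frac16(1,1,4)$ (\cite[proof of Prop.~3.1]{Bu1}). Together with a point of the next elliptic curve with stabilizer $\mu_3$, it gives the singularity $\frac13(2,2,1,1)$. This quotient singularity is terminal, so it has no crepant resolution.
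\end{Rem}

\subsection{Explicit examples}

Both alternatives occur for $d=6$. As above, $\zeta=e^{2\pi i/6}$.

\subsubsection{A counterexample}
Let $S_6\subset\PP(1,1,1,3)$ be the smooth double sextic
$$w^2=x_0^6+x_1^6+x_2^6,$$
and let $\gamma_6$ multiply $x_2$ by $\zeta$. In the chart $x_0=1$ the canonical form is $dx_1\wedge dx_2/w$, so $\gamma_6^*\omega=\zeta\omega$. The automorphism $\gamma_6^2$ fixes the point $(0:0:1:1)$ and multiplies both local coordinates $x_0/x_2$ and $x_1/x_2$ by $\zeta^4$. This fixed point is isolated, so $(S_6\times E_6^{n-1})/G_{6,n}$ has no crepant resolution for any $n\geq3$.

The same holds for the surface used in \cite[4.1.2]{Bu2}, which has $p_{(2,5)}=9$ points of type (c). For $n\geq3$ the invariants computed there can therefore refer only to the orbifold.

\subsubsection{A surface for which all $Y_{6,n}$ exist}
Let $S_6$ be the elliptic $K3$ surface $y^2=x^3+t^{12}-1$, whose Weierstrass model is smooth. The automorphism $\gamma_6(x,y,t)=(\zeta^4x,-y,t)$ multiplies $dx\wedge dt/y$ by $\zeta$. The fixed locus of $\gamma_6^2$ consists of the zero section and the curve $x=0$. Hence $Y_{6,n}$ exists for every $n$.

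\begin{thebibliography}{KKMS}

\bibitem[Bo]{Bo} C.~Borcea, \textit{$K3$ surfaces with involution and mirror pairs of Calabi-Yau manifolds}, in: Mirror symmetry II, AMS/IP Stud. Adv. Math. 1 (1997), 717--743.

\bibitem[Bu1]{Bu1} D.~Burek, \textit{Higher dimensional Calabi-Yau manifolds of Kummer type}, arXiv:1810.11084.

\bibitem[Bu2]{Bu2} D.~Burek, \textit{Higher dimensional analogon of Borcea-Voisin Calabi-Yau manifolds, their Hodge numbers and $L$-functions}, arXiv:2107.04104. Statements and numbering refer to the arXiv text.

\bibitem[CG]{CG} A.~Cattaneo, A.~Garbagnati, \textit{Calabi-Yau 3-folds of Borcea-Voisin type and elliptic fibrations}, Tohoku Math. J. 68 (2016), arXiv:1312.3481.

\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, \textit{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[CH]{CH} S.~Cynk, K.~Hulek, \textit{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. 50 (2007), 486--503.

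\bibitem[DHaZ]{DHaZ} D.~I.~Dais, C.~Haase, G.~M.~Ziegler, \textit{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. 53 (2001), arXiv:math/9812025.

\bibitem[DHeZ]{DHeZ} D.~I.~Dais, M.~Henk, G.~M.~Ziegler, \textit{On the existence of crepant resolutions of Gorenstein abelian quotient singularities in dimensions $\geq4$}, Contemp. Math. 423 (2006), 125--193.

\bibitem[Di]{Di} J.~Dillies, \textit{Generalized Borcea-Voisin construction}, Lett. Math. Phys. 100 (2012), arXiv:1008.2207.

\bibitem[HPPS]{HPPS} C.~Haase, A.~Paffenholz, L.~C.~Piechnik, F.~Santos, \textit{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. 270 (2021), arXiv:1405.1687.

\bibitem[HOT]{HOT} T.~Hibi, M.~Olsen, A.~Tsuchiya, \textit{Gorenstein properties and integer decomposition properties of lecture hall polytopes}, arXiv:1608.03934.

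\bibitem[IR]{IR} Y.~Ito, M.~Reid, \textit{The McKay correspondence for finite subgroups of $\SL(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem[KS]{KS} D.~Kaplan, T.~Schedler, \textit{Crepant resolutions of stratified varieties via gluing}, arXiv:2311.07539.

\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \textit{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[N]{N} V.~V.~Nikulin, \textit{Finite automorphism groups of K\"ahler $K3$ surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.

\bibitem[V]{V} C.~Voisin, \textit{Miroirs et involutions sur les surfaces $K3$}, Ast\'erisque 218 (1993), 273--323.

\bibitem[Y]{Y} R.~Yamagishi, \textit{Moduli of $G$-constellations and crepant resolutions I: the abelian case}, Adv. Stud. Pure Math. 88 (2023), 159--193.

\end{thebibliography}
\end{document}
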